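\documentclass{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheoremstyle{slanted}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{upright}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{titled}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmnote{#3}}

\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{upright}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{titled}
\newtheorem{pg}[thm]{}

\newcommand{\pgref}[1]{(\ref{#1})}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
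\newcommand{\spn}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hh}{H}

\begin{document}

\title[Depth formulas and the residue field]{Depth formulas over general
  Gorenstein rings\\ and the arithmetic of the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Over a Gorenstein local ring of positive dimension, Auslander's depth
  formula is known to hold for all Tor-independent modules precisely when the
  ring is AB. We show that this property depends on the arithmetic of the
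  residue field, and that it can fail generically.

  A general artinian Gorenstein algebra of socle degree $3$ and embedding
  dimension at least $5$ is AB over the algebraic closure of a finite field,
  and it is not AB over an uncountable algebraically closed field. In both
  cases its Ext-gap is infinite. This answers a question of Huneke and
  Jorgensen and disproves a conjecture of Nasseh and Yoshino. On the cone over
  a general complex canonical curve, the depth formula holds if and only if
  the genus is at most $6$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $R$ be a commutative noetherian local ring, and let $M$ and $N$ be
finitely generated $R$-modules that are Tor-independent, meaning that
$\Tor^R_i(M,N)=0$ for $i\ge 1$. One expects the equality
\begin{equation}
  \label{eq:A}\tag{A}
  \depth_R(M\otimes_R N)=\depth_R M+\depth_R N-\depth R .
\end{equation}
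It was proved over regular rings by Auslander \cite{Au} and over complete
intersections by Huneke and Wiegand \cite{HW}; see also Araya and Yoshino
\cite{AY} and Iyengar \cite{Iy}. Christensen and Jorgensen \cite{CJ} derived
it from vanishing of Tate homology, and they deduced that it holds over the AB
rings of Huneke and Jorgensen \cite{HJ}. These are the Gorenstein rings over
which eventual vanishing of $\Ext^i_R(M,N)$ forces vanishing for all
$i>\dim R$. Kimura, Lyle, Otake, and Takahashi \cite{KLOT} proved the converse
for Gorenstein rings of positive dimension; see also \cite{KLS}.

Thus the problem is to decide which Gorenstein rings are AB. Jorgensen and
\c{S}ega \cite{JS} found the first ones that are not. Their algebras have very
special equations, in which a scalar of infinite multiplicative order appears,
and the counterexamples in \cite{KLOT} and \cite{LN} are built from them. On
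the other side, one proves that a ring is AB by means of its equations: one
exhibits a deformation or a Golod homomorphism, or one bounds its
\emph{Ext-gap}, the length of the longest string of zeros between two non-zero
Ext modules. Huneke and Jorgensen \cite[sec.~6]{HJ} asked if every AB ring has
finite Ext-gap, and Nasseh and Yoshino \cite[conj.~(E)]{NY} conjectured a
statement that would make the AB property stable under finitely generated
extensions of the ground field.
\begin{center}
  $\ast\ast\ast$
\end{center}
We show that equations alone do not determine whether a ring is AB. Call a
field \emph{locally finite} if it is algebraic over a finite field. By
Theorem~\pgref{thm:explicit} the Gorenstein algebra
\begin{equation}
  \label{eq:B}\tag{B}
  k[a,b,c,u,v]/(a^2,\,b^2,\,c^2,\,av,\,bu,\,cu,\,cv,\,uv,\,u^2-bc,\,v^2-ac)
\end{equation}
is AB if and only if $k$ is locally finite, and its Ext-gap is infinite for
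every $k$. So the question from \cite{HJ} has a negative answer, and the
conjecture from \cite{NY} is false.

The main result, Theorem~\pgref{thm:main}, says that this is how \emph{general}
Gorenstein algebras of socle degree $3$ behave, in every embedding dimension
$e\ge 5$. They are AB over $\overline{\FF}_p$, they are not AB over uncountable
algebraically closed fields, and their Ext-gap is always infinite. Together
with known results for other socle degrees, this decides for which embedding
dimensions and socle degrees a general artinian Gorenstein algebra over these
fields is AB; see Corollary~\pgref{cor:all}. The method does not decide the AB
property of general algebras over the remaining countable fields, such as
$\overline{\QQ}$.

The positive half rests on a theorem of Henriques and \c{S}ega \cite{HS} on
Poincar\'e series. For the negative half we attach a monodromy operator to two
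pairs of exact zero divisors. When it has infinite projective order, the direct
sum of the two associated periodic resolutions deforms to a resolution that
never returns to its starting point, and a module of length two detects this.

In the last section we turn to rings that occur in geometry.
Theorem~\pgref{thm:curves} shows that \eqref{eq:A} fails on the cone over a
general canonical curve of any genus $g\ge 7$. On the cone over the spinor
tenfold it fails over $\CC$ and holds over finite fields of large
characteristic.

\section{Gaps and depth}

\noindent
Rings are commutative and noetherian, and modules are finitely generated unless
the contrary is stated. We write $\Omega^n_RM$ for the $n$th syzygy of $M$ in a
minimal free resolution, and $\operatorname{P}_M(t)$ for the generating series
of its Betti numbers.

\begin{pg}[AB rings]
  \label{ab}
  A local ring $R$ is \emph{AB} if it is Gorenstein and $\Ext^i_R(M,N)=0$ for
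  $i\gg0$ implies $\Ext^i_R(M,N)=0$ for $i>\dim R$. A pair $(M,N)$ has a
  \emph{gap of length} $\ell$ if there is an $n\ge0$ such that $\Ext^i_R(M,N)$
  vanishes for $n<i\le n+\ell$, but not for $i=n$ and not for $i=n+\ell+1$. The
  \emph{Ext-gap} of $R$ is the supremum of these lengths. We use three facts
  about a Gorenstein local ring $R$.
  \begin{itemize}
  \item[(a)] If $x\in R$ is a regular non-unit, then $R$ is AB if and only if
    $R/(x)$ is AB; see \cite[prop.~3.3]{HJ}.
  \item[(b)] If $R$ has finite Ext-gap, then it is AB; see \cite[thm.~3.4]{HJ}.
  \item[(c)] If $R$ is AB, then \eqref{eq:A} holds for all Tor-independent
    $R$-modules; see \cite[(3.3)]{CJ}.
  \end{itemize}

  If $R$ is artinian, then $(-)^*=\Hom_R(-,R)$ is Matlis duality, and one has
  $\Ext^i_R(M,N^*)\cong\Tor_i^R(M,N)^*$. Hence gaps can be read off from Tor,
  and $R$ is AB if and only if $\Tor_i^R(M,N)=0$ for $i\gg0$ implies that $M$
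  and $N$ are Tor-independent. We call a pair $(M,N)$ \emph{defective} if
  \begin{equation*}
    \Tor^R_1(M,N)\ne0\qquad\text{and}\qquad\Tor_i^R(M,N)=0\ \text{ for all }i\ge2 .
  \end{equation*}
  An artinian ring with a defective pair is not AB.
\end{pg}

The next lemma is an explicit form of the converse to \pgref{ab}(c) that was
proved in \cite{KLOT}.

\begin{lem}
  \label{lem:depth}
  Let $P$ be a Cohen--Macaulay local ring of dimension $d\ge1$, and let $R$ be
  its quotient by a maximal regular sequence. If $(M,N)$ is a defective pair of
  $R$-modules, then the $P$-modules $M'=\Omega^d_PM$ and $N'=\Omega^1_PN$ are
  Tor-independent and violate \eqref{eq:A}.
\end{lem}

\begin{proof}
  The module $\Tor^P_j(R,N)$ is a sum of $\binom dj$ copies of $N$. The
  spectral sequence
  \begin{equation*}
    \Tor_i^R(M,\Tor_j^P(R,N))\Longrightarrow\Tor^P_{i+j}(M,N)
  \end{equation*}
  therefore shows that $\Tor^P_i(M,N)$ is non-zero for $i=d+1$ and zero for
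  $i>d+1$. It follows that $M'$ and $N'$ are Tor-independent, and that
  $\Tor_1^P(M',N)$ is a non-zero module of finite length. It embeds into
  $M'\otimes_PN'$, so this tensor product has depth $0$. As $M'$ has depth $d$
  and $N'$ has depth $1$, the right-hand side of \eqref{eq:A} equals $1$.
\end{proof}

\section{Linear complexes}

\begin{pg}[Cubics]
  Let $V$ be a vector space of dimension $e\ge3$ over a field $k$, and set
  $S=\Sym V$. By a \emph{cubic} on $V$ we mean a linear form
  $\varphi\colon S_3\to k$. Let $R_\varphi$ be the quotient of $S$ by the
  largest homogeneous ideal whose component of degree $3$ is $\Ker\varphi$. Call
  $\varphi$ \emph{non-degenerate} if that ideal contains no non-zero element of
  $V$. In this case $R=R_\varphi$ is an artinian Gorenstein algebra with
  \begin{equation*}
    R_0=k,\qquad R_1=V,\qquad R_2\cong V^*,\qquad R_3\cong k ,
  \end{equation*}
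  where a product $fg\in R_2$ corresponds to the linear form
  $h\mapsto\varphi(fgh)$. Every standard graded artinian Gorenstein algebra of
  socle degree $3$ and embedding dimension $e$ has this form.
\end{pg}

\begin{pg}[Regular matrices]
  Let $R=R_\varphi$ with $\varphi$ non-degenerate. An $n\times n$ matrix $d$
  with entries in $V$ induces by multiplication a linear map
  \begin{equation*}
    \mu(d)\colon V^n=R_1^n\longrightarrow R_2^n=(V^*)^n ,
  \end{equation*}
  and $\mu(d^{\mathsf T})$ is the dual of $\mu(d)$. We call $d$ \emph{regular}
  if $\mu(d)$ has rank $n(e-1)$, and both the columns and the rows of $d$ are
  linearly independent in $V^n$.

  For $\lambda\in V^*$ let $d(\lambda)$ be the matrix over $k$ obtained by
  applying $\lambda$ to the entries of $d$. Let $N_\lambda$ be the $R$-module
  $k\oplus k$ on which $f\in V$ acts by $(s,t)\mapsto(0,\lambda(f)s)$.
\end{pg}

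\begin{lem}
  \label{lem:linear}
  Let $d_0,d_1,\dots,d_m$, with $m\le\infty$, be regular $n\times n$ matrices
  whose consecutive products $d_id_{i+1}$ are zero in $R$. The complex
  \begin{equation*}
    \cdots\xrightarrow{\;d_2\;}R^n\xrightarrow{\;d_1\;}R^n\xrightarrow{\;d_0\;}R^n
  \end{equation*}
  is then the beginning of a free resolution of $M=\Coker d_0$. For
  $\lambda\in V^*$ and $1\le i\le m$ one has $\Tor_i^R(M,N_\lambda)=0$ if and
  only if $d_{i-1}(\lambda)$ and $d_i(\lambda)$ are both invertible.
\end{lem}

\begin{proof}
  Let $d$ and $d'$ be consecutive matrices. We compare $\Ker d$ with the image
  of $d'$ in each degree. The map $d$ is injective on $R_0^n$, as its columns
  are independent. Its kernel on $R_1^n$ has dimension $n$ and is hence spanned
  by the columns of $d'$. The map $d\colon R_2^n\to R_3^n$ is dual to the
  injective map $d^{\mathsf T}\colon R_0^n\to R_1^n$. It is thus surjective, and
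  its kernel has dimension $n(e-1)$, which is the rank of $\mu(d')$. For the
  same reason $d'$ maps $R_2^n$ onto $R_3^n$. This proves exactness. Tensoring
  with $N_\lambda$ gives
  $\Tor_i^R(M,N_\lambda)\cong\Ker d_{i-1}(\lambda)\oplus\Coker d_i(\lambda)$.
\end{proof}

\begin{pg}[Exact pairs]
  \label{pairs}
  Two elements $x,y\in V$ form an \emph{exact pair} if $xy=0$ holds in $R$ and
  both $\mu(x)$ and $\mu(y)$ have rank $e-1$. By Lemma~\pgref{lem:linear} one
  then has $(0:x)=(y)$ and $(0:y)=(x)$. As $\mu(x)$ is self-dual with kernel
  $ky$, its image $xV$ is the hyperplane $y^\perp\subset V^*$.
\end{pg}

\section{Locally finite residue fields}

\noindent
The following result is the main theorem of Henriques and \c{S}ega \cite{HS}.

\begin{pg}[Fact]
  \label{hs}
  Let $(R,\m)$ be a Gorenstein local ring with $\m^4=0$ and embedding dimension
  $e\ge3$. If $(0:x)$ is a principal ideal for some non-zero $x\in\m$, then
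  $(1-et+et^2-t^3)\operatorname{P}_M(t)$ is a polynomial for every $R$-module
  $M$.
\end{pg}

The first step in the next proof is a comparison of denominators of the kind
used by \c{S}ega in \cite{Se}.

\begin{thm}
  \label{thm:ab}
  Let $R$ be as in \pgref{hs}. If its residue field $k$ is locally finite, then
  $R$ is AB.
\end{thm}

\begin{proof}
  Assume that $\Tor_i^R(M,N)=0$ holds for $i\gg0$. Choose a syzygy $L$ of $M$
  that is Tor-independent of $N$; one then has
  $\operatorname{P}_L\operatorname{P}_N=\operatorname{P}_{L\otimes_RN}$. Write
  \begin{equation*}
    h=1-et+et^2-t^3=(1-t)g\qquad\text{with}\qquad g=1-(e-1)t+t^2 .
  \end{equation*}
  By \pgref{hs} the product of the polynomials $h\operatorname{P}_L$ and
  $h\operatorname{P}_N$ is divisible by $h$. For $e\ge4$ the polynomial $g$ is
  irreducible over $\QQ$, and for $e=3$ one has $h=(1-t)^3$. In either case $g$
  divides one of the two factors. Thus $(1-t)\operatorname{P}_L$ or
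  $(1-t)\operatorname{P}_N$ is a polynomial. By symmetry of Tor we may assume
  that $M$ has bounded Betti numbers, and also that it has no free summand.

  Next we descend to a finite ring. By Cohen's structure theorem one has
  $R\cong W[X]/I$, where $W=W_n(k)$ is a ring of truncated Witt vectors, $X$ is
  a finite set of variables, and $I$ contains $(X)^4$. The ring $W$ is the
  directed union of the rings $W_n(k')$, with $k'\subseteq k$ finite, and it is
  flat over each of them. For $k'$ large enough, a set of generators of $I$ and
  a presentation matrix of $M$ are defined over $W_n(k')$. This yields a finite
  local ring $(R',\m')$, a flat homomorphism $R'\to R$ with $\m'R=\m$, and an
  $R'$-module $M'$ with $M\cong R\otimes_{R'}M'$. The minimal free resolution
  of $M$ is extended from that of $M'$.

  There are only finitely many matrices of bounded size over $R'$, so one has
  $\Omega^j_RM\cong\Omega^{j+r}_RM$ for some $j\ge0$ and $r\ge1$. As $R$ is
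  self-injective, a module without free summands is determined by its first
  syzygy, and hence $M\cong\Omega_R^rM$. The sequence $\Tor^R_i(M,N)$, for
  $i\ge1$, is therefore periodic. It is eventually zero, so it is zero.
\end{proof}

The complexes in the next proof are modeled on those of Gasharov and Peeva
\cite{GP} and Jorgensen and \c{S}ega \cite{JS}. What is new is that the
parameter $q$ belongs to the module and not to the ring.

\begin{thm}
  \label{thm:explicit}
  Let $k$ be a field. The algebra $R$ in \eqref{eq:B} is Gorenstein and has
  infinite Ext-gap. It is AB if $k$ is locally finite, and otherwise it has a
  defective pair.
\end{thm}

\begin{proof}
  Let $\varphi$ be the cubic with value $1$ on $abc$, $au^2$, and $bv^2$, and
  value $0$ on the other monomials. The ten quadrics in \eqref{eq:B} vanish in
  $R_\varphi$. Modulo these quadrics, degree $2$ is spanned by
  $ab,ac,bc,au,bv$, degree $3$ is spanned by $abc$, and degree $4$ is zero.
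  Under $\varphi$ the five listed monomials are dual to $c,b,a,u,v$. Thus
  $\varphi$ is non-degenerate and $R=R_\varphi$ holds.

  For $q\in k^\times$ and $n\ge0$ set
  \begin{equation*}
    d_n=\begin{pmatrix} a+(-1)^nqb & u\\ q^nv & (-1)^nb-a\end{pmatrix}.
  \end{equation*}
  The relations $a^2=b^2=av=bu=uv=0$ give $d_nd_{n+1}=0$. The rows and the
  columns of $d_n$ are independent. To find the kernel of $\mu(d_n)$, set
  $\beta=(-1)^n$ and write $f=f_aa+\dots+f_vv$ and $g=g_aa+\dots+g_vv$. The two
  entries of $d_n(f,g)^{\mathsf T}$ are
  \begin{gather*}
    (f_b+\beta qf_a)\,ab+f_c\,ac+(\beta qf_c+g_u)\,bc+(f_u+g_a)\,au+\beta qf_v\,bv,\\
    (\beta g_a-g_b)\,ab+(q^nf_v-g_c)\,ac+\beta g_c\,bc-g_u\,au+(q^nf_b+\beta g_v)\,bv .
  \end{gather*}
  They vanish if and only if $f_c=f_v=g_c=g_u=0$ and
  \begin{equation*}
    f_b=-\beta qf_a,\qquad f_u=-g_a,\qquad g_b=\beta g_a,\qquad g_v=q^{n+1}f_a .
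  \end{equation*}
  The kernel has dimension $2$, so $d_n$ is regular. The first entry, with
  $g=0$ and $q=1$, also shows that $a+b$ and $a-b$ form an exact pair. By
  Theorem~\pgref{thm:ab} the ring $R$ is thus AB when $k$ is locally finite.

  Define $\lambda\in V^*$ by $\lambda(a)=\lambda(u)=1$, $\lambda(v)=-1$, and
  $\lambda(b)=\lambda(c)=0$. One has $\det d_n(\lambda)=q^n-1$. With
  $M_q=\Coker d_0$, Lemma~\pgref{lem:linear} yields for $i\ge1$ that
  \begin{equation*}
    \Tor_i^R(M_q,N_\lambda)\ne0\iff q^{i-1}=1\ \text{ or }\ q^i=1 .
  \end{equation*}
  If $k$ is not locally finite, then it contains a unit $q$ of infinite order,
  and the pair $(M_q,N_\lambda)$ is defective.

  Finally, let $k$ be arbitrary. For arbitrarily large $r$ there is a finite
  extension $K$ of $k$ with an element $q$ of order $r$. The module $M_q$ over
  $R_K=R\otimes_kK$ is finitely generated over $R$, and there are isomorphisms
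  \begin{equation*}
    \Tor_i^R(M_q,N_\lambda)\cong\Tor_i^{R_K}(M_q,N_\lambda\otimes_kK).
  \end{equation*}
  These modules vanish for $2\le i\le r-1$ but not for $i=1$ or $i=r$. This is
  a gap of length $r-2$.
\end{proof}

\begin{rmk}
  For $k=\FF_2$ the algebra \eqref{eq:B} is a finite AB ring of infinite
  Ext-gap, and it ceases to be AB when tensored with $\FF_2(t)$. This settles
  the question from \cite{HJ} and the conjecture from \cite{NY} quoted in the
  introduction. Lyle and Nasseh \cite{LN} recently showed that the AB property
  does not localize and does not pass to polynomial rings. Their method is to
  specialize the scalar in the equations from \cite{JS} to $1$, which produces
  an embedded deformation.
\end{rmk}

Over complete intersections the depth formula extends to modules that are not
finitely generated, and it can be tested on a fixed number of consecutive Tor
modules; see \cite[(4.6)]{CJ}. Theorem~\pgref{thm:explicit} rules out such a
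test for eventual vanishing of Tor over AB rings, and the next result shows
that finite generation is essential in \pgref{ab}(c). As in \cite{CJ}, the depth
of an arbitrary module $L$ is the least $i$ with $\Ext^i(k,L)\ne0$.

\begin{cor}
  Let $R$ be the algebra in \eqref{eq:B} and set $P=R[\![z]\!]$. The formula
  \eqref{eq:A} holds for all finitely generated Tor-independent $P$-modules if
  and only if $k$ is locally finite. For every $k$ it fails for some
  Tor-independent pair of $P$-modules, one of which is finitely generated.
\end{cor}

\begin{proof}
  The first assertion follows from Theorem~\pgref{thm:explicit}, \pgref{ab},
  and Lemma~\pgref{lem:depth}. For the second, set $K=k(t)$ and
  $Q=R_K[\![z]\!]$. The homomorphism $P\to Q$ is flat, and its closed fiber is
  $K$. By Lemma~\pgref{lem:depth} the $Q$-modules $M'=\Omega^1_QM_t$ and
  $Q\otimes_P\Omega^1_PN_\lambda$ are Tor-independent and violate \eqref{eq:A}.
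  By flat base change, the $P$-modules $M'$ and $\Omega_P^1N_\lambda$ have the
  same Tor modules, and all the depths involved are unchanged.
\end{proof}

\section{General Gorenstein rings---the main theorem}

\noindent
In this section the dimension $e$ of $V$ is at least $5$.

\begin{thm}
  \label{thm:main}
  Let $k$ be algebraically closed. There is a non-empty Zariski open set $U$ of
  non-degenerate cubics on $V$ such that the following hold for $R=R_\varphi$
  whenever $\varphi\in U$.
  \begin{itemize}
  \item[(a)] If $k$ is locally finite, then $R$ is AB.
  \item[(b)] If $k$ is uncountable, then $R$ has a defective pair and is not AB.
  \item[(c)] The Ext-gap of $R$ is infinite.
  \end{itemize}
\end{thm}

The proof follows Lemma~\pgref{lem:split}. That a general cubic has an exact
pair is due to Conca, Rossi, and Valla \cite{CRV}; we need to study how two such
pairs interact.

\begin{pg}[Frames and monodromy]
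  \label{frames}
  A \emph{frame} for $R=R_\varphi$ is a quadruple $(x,y,x',y')$ of pairwise
  non-proportional vectors in $V$ such that $(x,y)$ and $(x',y')$ are exact
  pairs. Non-degeneracy of $\varphi$ is implied by these rank conditions, as
  the kernels of $\mu(x)$ and $\mu(x')$ meet in $0$. The products $y^2$,
  $y'^2$, $yy'$, and $xx'$ are non-zero in $R$. Hence the spaces
  \begin{equation*}
    H=\{\xi\in V\mid\varphi(yy'\xi)=0\}/\spn{x,x'}\quad\text{and}\quad
    H'=\{\zeta\in V\mid\varphi(xx'\zeta)=0\}/\spn{y,y'}
  \end{equation*}
  have dimension $e-3$.

  For $[\xi]\in H$ the product $\xi y'$ lies in $y^\perp=xV$. Thus there is a
  $\zeta\in V$, unique modulo $y$, with
  \begin{equation*}
    x\zeta+\xi y'=0 .
  \end{equation*}
  Multiplication by $x'$ shows $\varphi(xx'\zeta)=0$. For $\xi=x$ one can take
  $\zeta=-y'$, and for $\xi=x'$ one can take $\zeta=0$, so
  $[\xi]\mapsto[\zeta]$ is a linear map $H\to H'$. It is injective, and hence
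  bijective: if $\zeta=sy+ty'$ holds, then one has $(\xi+tx)y'=0$, so $\xi$ is
  in $\spn{x,x'}$. Applied to the frame $(y,x,y',x')$, the same construction
  gives an isomorphism $H'\to H$, $[\zeta]\mapsto[\xi^+]$, defined by
  \begin{equation*}
    y\xi^++\zeta x'=0 .
  \end{equation*}
  The composite $A\colon H\to H$ is the \emph{monodromy} of the frame.
\end{pg}

\begin{prp}
  \label{prp:deform}
  Assume that $R$ has a frame with $y,y'\notin\spn{x,x'}$ such that no positive
  power of its monodromy is a scalar. Over some extension field $K$ of $k$
  there are then regular $2\times2$ matrices $d_0,d_1,\dots$ with
  $d_id_{i+1}=0$, and a linear form $\lambda$ on $V\otimes_kK$, such that
  $d_i(\lambda)$ is singular for $i=0$ and invertible for all $i\ge1$.
\end{prp}

\begin{proof}
  We may enlarge $k$ and assume that it is uncountable. No finite dimensional
  $k$-vector space is then a countable union of proper subspaces. Let $A'$ be
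  the monodromy of the frame $(x',y',x,y)$; it also acts on $H$, which has
  dimension at least $2$. Choose $\xi\in V$ with $\varphi(yy'\xi)=0$, outside of
  $\spn{x,x',y}$ and $\spn{x,x',y'}$, such that $[\xi]$ is not an eigenvector of
  $A^n$ for any $n\ge1$. Then choose $[\eta]\in H$ such that $A'^n[\eta]$ is not
  a multiple of $[\xi]$ for any $n\ge1$.

  Set $(x_i,x_i')=(x,x')$ for even $i$ and $(x_i,x_i')=(y,y')$ for odd $i$, and
  set $\bar d_i=\diag(x_i,x_i')$. These matrices are regular, and the columns of
  $\bar d_{i+1}$ span the kernel of $\mu(\bar d_i)$. We deform them over
  $O=k[\![t]\!]$ and take $K=k(\!(t)\!)$.

  \emph{The first matrix.} The map $\mu(\bar d_0)$ is self-dual, and its kernel
  has basis $(y,0)$, $(0,y')$. Extend this to a basis of $V^2$. For a matrix
  $\delta=(\delta_{ij})$ with entries in $V$, consider the Schur complement in
  $\mu(\bar d_0+\delta)$ of the block of size $2e-2$ that is invertible at
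  $\delta=0$. It is a $2\times2$ matrix $\Sigma(\delta)$ of power series in the
  coordinates of $\delta$, with no constant term and with linear part
  \begin{equation*}
    \delta\longmapsto
    \begin{pmatrix}\varphi(y^2\delta_{11})&\varphi(yy'\delta_{12})\\
      \varphi(yy'\delta_{21})&\varphi(y'^2\delta_{22})\end{pmatrix}.
  \end{equation*}
  This linear map is surjective, and it vanishes on
  $\left(\begin{smallmatrix}0&\xi\\ \eta&0\end{smallmatrix}\right)$. By the
  formal implicit function theorem there is, therefore, a matrix $d_0$ with
  entries in $V\otimes_kO$ such that $\Sigma(d_0-\bar d_0)=0$ and
  \begin{equation*}
    d_0\equiv\begin{pmatrix}x&t\xi\\ t\eta&x'\end{pmatrix}\pmod{t^2}.
  \end{equation*}
  The vanishing of the Schur complement means that $\mu(d_0)$ has rank $2e-2$
  over $K$.

  \emph{The other matrices.} Suppose that $d_i$ lifts $\bar d_i$ and that
  $\mu(d_i)$ has rank $2e-2$ over $K$. Its kernel over $O$ is a direct summand
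  of rank $2$, so it reduces onto the kernel of $\mu(\bar d_i)$. Hence
  $\bar d_{i+1}$ lifts to a matrix $d_{i+1}$ with $d_id_{i+1}=0$. Transposing
  this equation shows that $\mu(d_{i+1}^{\mathsf T})$ annihilates the two
  columns of $d_i^{\mathsf T}$, which are independent. Thus $\mu(d_{i+1})$ has
  rank at most $2e-2$, and equality holds because it holds modulo $t$. By
  induction we obtain matrices $d_i$ for all $i\ge0$. They are regular over $K$,
  as their rows and columns are independent modulo $t$.

  \emph{First order terms.} Write
  \begin{equation*}
    d_i\equiv\bar d_i+t\begin{pmatrix}f_i&\xi_i\\ \eta_i&f_i'\end{pmatrix}\pmod{t^2}.
  \end{equation*}
  The coefficient of $t$ in $d_id_{i+1}=0$ yields
  \begin{align*}
    x_if_{i+1}+f_ix_{i+1}&=0,& x_i\xi_{i+1}+\xi_ix'_{i+1}&=0,\\
    x_i'f'_{i+1}+f'_ix'_{i+1}&=0,& x_i'\eta_{i+1}+\eta_ix_{i+1}&=0 .
  \end{align*}
  As $f_0=f_0'=0$ holds, the equations on the left give $f_i\in kx_i$ and
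  $f_i'\in kx_i'$ for all $i$. Those on the right give $[\xi_{2n}]=A^n[\xi]$ and
  $[\eta_{2n}]=A'^n[\eta]$.

  \emph{The linear form.} By our choices, none of the vectors $y$, $y'$,
  $\xi_{2n}$, and $\eta_{2n}$, for $n\ge1$, lies in $\spn{x,x',\xi}$. Choose
  $\lambda_0\in V^*$ that vanishes on this subspace and on none of those
  vectors. The elements $(d_0)_{11}$, $(d_0)_{22}$, and $t^{-1}(d_0)_{12}$ of
  $V\otimes_kO$ reduce to the independent vectors $x$, $x'$, and $\xi$. Hence
  $\lambda_0$ lifts to an $O$-linear form $\lambda$ that vanishes on all three.

  The first row of $d_0(\lambda)$ is zero, and one has
  $\lambda(x)\equiv\lambda(x')\equiv0\pmod{t^2}$. For even $i\ge2$ the diagonal
  entries of $d_i(\lambda)$ are therefore divisible by $t^2$, whence
  \begin{equation*}
    \det d_i(\lambda)\equiv-t^2\lambda_0(\xi_i)\lambda_0(\eta_i)\not\equiv0\pmod{t^3}.
  \end{equation*}
  For odd $i$ one has
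  $\det d_i(\lambda)\equiv\lambda_0(y)\lambda_0(y')\not\equiv0\pmod t$.
\end{proof}

\begin{pg}[Variable monodromy]
  \label{variable}
  Let $k$ be algebraically closed. For a cubic $\varphi$, let $E_\varphi$ be the
  scheme of exact pairs $(x,y)$ with $x$ and $y$ non-proportional. It is open in
  the subscheme of $V^2$ given by the $e$ equations $xy=0$. Their derivative
  with respect to $(x,y)$ has image $yV+xV=x^\perp+y^\perp=V^*$. Hence
  $E_\varphi$ is smooth of dimension $e$, and these schemes form a smooth family
  over the space $S_3^*$ of all cubics. In an exact pair each vector determines
  the other up to a scalar. On every component of $E_\varphi$, each of $x$ and
  $y$ therefore ranges over a set of dimension $e-1$. These remarks are valid
  for all $e\ge3$.

  Let $Y\subset S_3^*\times V^4$ be the variety of cubics together with a frame.
  The projection $\pi\colon Y\to S_3^*$ is smooth of relative dimension $2e$, and
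  its fiber $Y_\varphi$ is open in $E_\varphi\times E_\varphi$. All linear maps
  used in \pgref{frames} have constant rank on $Y$, so $H$ is a vector bundle on
  $Y$, and $A$ is an automorphism of it. The coefficients of the characteristic
  polynomial of conjugation by $A$ on $\End H$ define a morphism $\theta$ from
  $Y$ to an affine space. Set
  \begin{equation*}
    U=\{\varphi\mid\theta\text{ is not constant on some component of }Y_\varphi\}.
  \end{equation*}
  This set is open. Indeed, it is the image under $\pi$ of the set of points at
  which the fiber of $(\pi,\theta)$ has local dimension less than $2e$. That set
  is open by semicontinuity of fiber dimension, and the smooth morphism $\pi$ is
  open. Note also that $U$ is stable under scalars and under
  $\operatorname{GL}(V)$.
\end{pg}

To produce elements of $U$, write $V=V'\oplus\spn{w_1,\dots,w_r}$ with
$\dim V'=3$ and $r=e-3\ge2$. For a cubic $\psi$ on $V'$ and linear forms
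$B_1,\dots,B_r$ on $V'$, let $\varphi=\varphi(\psi;B_1,\dots,B_r)$ be the cubic
that extends $\psi$, satisfies $\varphi(fw_j^2)=B_j(f)$ for $f\in V'$, and
vanishes on all other monomials that involve some $w_j$.

\begin{lem}
  \label{lem:split}
  Let $E$ be a component of $E_\psi$ and set $b_j(x,y)=B_j(x)B_j(y)$. If no
  $b_j$ is identically zero on $E$, and $b_1/b_2$ is not constant on $E$, then
  $\varphi(\psi;B_1,\dots,B_r)$ belongs to $U$. For given $\psi$ and $E$, these
  conditions hold for general $B_1,\dots,B_r$. Moreover, $E_\psi$ is non-empty
  for general $\psi$. In particular, $U$ is non-empty.
\end{lem}

\begin{proof}
  For $f\in V'$ the map $\mu(f)$ is the direct sum of the corresponding map for
  $\psi$ and the diagonal matrix with entries $B_j(f)$. A general point
  $(x,y,x',y')$ of $E\times E$ consists of pairwise non-proportional vectors on
  which no $B_j$ vanishes, so it is a frame for $\varphi$. The classes $[w_j]$
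  form a basis of $H$. In $R_2$ the product $fw_j$ equals $B_j(f)$ times an
  element that depends only on $j$, and hence one has
  \begin{equation*}
    A[w_j]=\frac{B_j(x')B_j(y')}{B_j(x)B_j(y)}\,[w_j].
  \end{equation*}
  Conjugation by $A$ thus has the eigenvalue
  $(b_1/b_2)(x',y')\big/(b_1/b_2)(x,y)$, which takes infinitely many values. So
  $\theta$ is not constant on this irreducible set of frames.

  Fix two pairs in $E$ whose four vectors are pairwise non-proportional. The
  quadratic forms $B\mapsto B(x)B(y)$ and $B\mapsto B(x')B(y')$ are then
  non-zero and not proportional. For general $B_1,\dots,B_r$, therefore, no
  $b_j$ vanishes at these pairs, and $b_1/b_2$ takes different values at them.

  Finally, let $x,y,s$ be a basis of $V'$, and let $\psi$ have value $1$ on
  $x^3$, $y^3$, $xs^2$, and $ys^2$, and value $0$ on the other monomials. Then
  $(x,y)$ lies in $E_\psi$. As the family of schemes $E_\psi$ is smooth, its
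  general member is non-empty.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\pgref{thm:main}}]
  Let $U$ be the set from \pgref{variable}; it is open and non-empty. For
  $\varphi\in U$ the ring $R$ has an exact pair, so (a) follows from
  \pgref{pairs} and Theorem~\pgref{thm:ab}.

  Let $Z$ be a component of $Y_\varphi$ on which $\theta$ is not constant. Its
  generic point is a frame for $R\otimes_kk(Z)$. Some coordinate of $\theta$ is
  transcendental over $k$ at this point. Hence conjugation by $A$ has an
  eigenvalue that is not a root of unity, and no positive power of $A$ is a
  scalar. The variety $Z$ is open in a product of two components of $E_\varphi$,
  on which $x$ and $x'$ range over sets of dimension $e-1>2$. At the generic
  point one thus has $x'\notin\spn{x,y}$ and $x\notin\spn{x',y'}$, which means
  $y,y'\notin\spn{x,x'}$. Proposition~\pgref{prp:deform} now provides matrices
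  $d_i$ and a form $\lambda$ over a field $K\supseteq k$. By
  Lemma~\pgref{lem:linear} the pair $(\Coker d_0,N_\lambda)$ over $R\otimes_kK$
  is defective.

  (b) The cubic $\varphi$ is defined over a finitely generated subfield $k_0$ of
  $k$, and $d_0$ and $\lambda$ are defined over a finitely generated extension
  $k_1\subseteq K$ of $k_0$. As $k$ is uncountable and algebraically closed,
  there is a $k_0$-embedding $k_1\to k$. Since Tor commutes with field
  extensions, we obtain a defective pair over $R$.

  (c) Fix $m\ge2$. The coefficients of $d_0,\dots,d_m$ and $\lambda$ lie in a
  finitely generated $k$-subalgebra $\Lambda$ of $K$. Invert in $\Lambda$ the
  determinants of $d_1(\lambda),\dots,d_m(\lambda)$ and finitely many non-zero
  minors that witness the regularity of $d_0,\dots,d_m$. Then apply a
  homomorphism $\Lambda\to k$ of $k$-algebras. By Lemma~\pgref{lem:linear} this
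  yields $R$-modules $M$ and $N$ with $\Tor_1^R(M,N)\ne0$ and $\Tor_i^R(M,N)=0$
  for $2\le i\le m$. If a higher Tor module is non-zero, then there is a gap of
  length at least $m-1$. If not, then $R$ is not AB, and its Ext-gap is infinite
  by \pgref{ab}(b).
\end{proof}

\begin{cor}
  \label{cor:all}
  Let $k$ be algebraically closed, and let $R$ be a general standard graded
  artinian Gorenstein $k$-algebra of embedding dimension $n\ge1$ and socle
  degree $s\ge2$. If $k$ is locally finite, then $R$ is AB. If $k$ is
  uncountable, then $R$ is AB if and only if $s\ne3$ or $n\le4$.
\end{cor}

\begin{proof}
  Gorenstein rings of codimension at most $4$ are AB by work of \c{S}ega
  \cite{Se}. A general algebra is compressed; see \cite{FL}. Over a compressed
  Gorenstein ring of socle degree $2\le s\ne3$, eventual vanishing of Tor forces
  one of the two modules to be free. This is a consequence of the work of Rossi
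  and \c{S}ega \cite{RSe}; see \cite[sec.~4]{SG}. The remaining case is
  Theorem~\pgref{thm:main}.
\end{proof}

\section{Canonical curves}

\noindent
In this section the ground field is $\CC$, except at the end of
Example~\pgref{exa:spinor}.

\begin{thm}
  \label{thm:curves}
  Let $P$ be the local ring at the vertex of the cone over a general canonical
  curve of genus $g\ge3$. The formula \eqref{eq:A} holds for all Tor-independent
  $P$-modules if and only if $g\le6$.
\end{thm}

\begin{proof}
  The ring $P$ is Gorenstein of dimension $2$ and codimension $e=g-2$. For
  $g\le6$ it is AB by \cite{Se}, so \pgref{ab}(c) applies. Let $g\ge7$ and set
  $r=g-5$.

  \emph{The cubic of a curve.} Let $X$ be an irreducible curve of arithmetic
  genus $g$ with at worst nodes, and let $\omega$ be its dualizing sheaf. Let
  $\sigma,\sigma'\in\Hh^0(\omega)$ have no common zero, and let $V$ be a
  complement to their span. The Koszul sequence
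  $0\to\omega\to\omega^2\oplus\omega^2\to\omega^3\to0$ gives
  \begin{equation*}
    \Hh^0(\omega^3)\big/\bigl(\sigma\Hh^0(\omega^2)+\sigma'\Hh^0(\omega^2)\bigr)
    \cong\Hh^1(\omega)\cong\CC .
  \end{equation*}
  Multiplication thus defines a cubic $\varphi$ on $V$, up to a scalar, and it
  varies regularly in families. Explicitly, $\varphi(f)$ is the sum of the
  residues of the differential $f/(\sigma\sigma')$ at the points of the
  normalization that lie over zeros of $\sigma$. Indeed, this functional
  vanishes on multiples of $\sigma$, and by the residue theorem it vanishes on
  multiples of $\sigma'$.

  If $X$ is smooth and not hyperelliptic, then $R_\varphi$ is the quotient of
  its canonical ring by the regular sequence $\sigma,\sigma'$. In view of
  Theorem~\pgref{thm:main}(b) and Lemma~\pgref{lem:depth}, we must show that one
  can achieve $\varphi\in U$ for a general smooth curve. The set $U$ is open,
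  nodal curves can be smoothed, and the moduli space of curves is irreducible.
  It therefore suffices to find one nodal curve $X$ with $\varphi\in U$.

  \emph{A curve of genus $5$.} Write the space of linear forms on $\PP^4$ as
  $\spn{s,s'}\oplus V'$. For $j=1,2$ choose distinct points $p_j,q_j$ with
  $s\ne0$ at which $s'/s$ takes the same value $\tau_j$, with
  $\tau_1\ne\tau_2$. Also choose three quadrics through these four points. Define
  \begin{equation*}
    B_j(f)=(f/s)(p_j)-(f/s)(q_j)\qquad\text{for }f\in V' .
  \end{equation*}
  Quadrics in the ideal $(s,s')$ take arbitrary values at the four points. Hence
  these data form an irreducible variety, on which the residue classes of the
  three quadrics modulo $(s,s')$ and the non-zero forms $B_1,B_2$ can be
  prescribed freely. On a non-empty open subset, the quadrics cut out a smooth
  canonical curve $C$ of genus $5$ on which $s$ and $s'$ have no common zero. For
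  a general choice of the data, the cubic $\psi$ of $(C,s,s',V')$ and the forms
  $B_1,B_2$ are thus general.

  For $3\le j\le r$ choose distinct points $p_j,q_j\in C$ in a fiber of $s'/s$,
  over new and pairwise distinct finite values, and define $B_j\ne0$ by the same
  formula. The determinant of $\mu(f)$, for $f\in V'$, is the Hessian of the
  general ternary cubic $\psi$, which is irreducible. So on a component of
  $E_\psi$, neither $x$ nor $y$ is confined to a hyperplane of $V'$.
  Lemma~\pgref{lem:split} now shows that
  $\varphi_0=\varphi(\psi;B_1,\dots,B_r)$ belongs to $U$.

  \emph{The nodal curve.} Let $X$ be obtained from $C$ by identifying $p_j$ with
  $q_j$ for $1\le j\le r$. Its arithmetic genus is $g$. The space
  $\Hh^0(\omega)$ is spanned by the regular differentials on $C$ and by
  differentials $w_1,\dots,w_r$, where $w_j$ has simple poles at $p_j$ and $q_j$
  with residues $1$ and $-1$, and no other poles. For small $\varepsilon>0$ set
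  \begin{equation*}
    \sigma=s,\qquad\sigma'=s'+\varepsilon(w_1+\dots+w_r),\qquad
    V=V'\oplus\spn{w_1,\dots,w_r}.
  \end{equation*}
  The section $\sigma$ vanishes at the nodes and at the zeros of $s$ on $C$, and
  $\sigma'$ vanishes at none of these points. Let $\varphi_\varepsilon$ be the
  cubic given by the residue formula.

  The contribution to $\varphi_\varepsilon$ from the zeros of $s$ on $C$ stays
  bounded as $\varepsilon\to0$, and on $\Sym^3V'$ it converges to $\psi$. The
  points $p_j$ and $q_j$ contribute only to monomials that are divisible by
  $w_j^2$. In a local coordinate $z$ at $p_j$ or $q_j$, with the upper sign at
  $p_j$ and with $dz$ suppressed, one has
  \begin{equation*}
    w_j=\pm\frac1z+\cdots\qquad\text{and}\qquad
    \frac1{\sigma'}=\pm\frac z\varepsilon
    \Bigl(1\mp\frac{s'(0)+O(\varepsilon)}{\varepsilon}\,z+\cdots\Bigr).
  \end{equation*}
  Hence the two points contribute $B_j(f)/\varepsilon$ to
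  $\varphi_\varepsilon(fw_j^2)$ for $f\in V'$, and they contribute
  $O(1/\varepsilon)$ to $\varphi_\varepsilon(w_iw_j^2)$ for $i\ne j$. Their
  contribution to $\varphi_\varepsilon(w_j^3)$ is
  \begin{equation*}
    \frac{(s'/s)(q_j)-(s'/s)(p_j)}{\varepsilon^2}+O(1/\varepsilon)=O(1/\varepsilon).
  \end{equation*}
  In the basis where each $w_j$ is replaced by $\sqrt\varepsilon\,w_j$, the
  cubics $\varphi_\varepsilon$ therefore converge to $\varphi_0$. As $U$ is open
  and stable under $\operatorname{GL}(V)$, one has $\varphi_\varepsilon\in U$ for
  small $\varepsilon$.
\end{proof}

\begin{exa}
  \label{exa:spinor}
  Let $P_k$ be the local ring at the vertex of the cone over the spinor tenfold
  in $\PP^{15}_k$. It is Gorenstein of dimension $11$, and it is defined by ten
  quadrics with integer coefficients. Ranestad and Schreyer
  \cite[(0.10) and sec.~7]{RSc} proved that for a general complex cubic
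  $\varphi$ in five variables, $R_\varphi$ is the quotient of $P_\CC$ by eleven
  linear forms. By Theorem~\pgref{thm:main}(b) and Lemma~\pgref{lem:depth}, the
  formula \eqref{eq:A} fails over $P_\CC$.

  The existence of eleven linear forms such that the quotient is some
  $R_\varphi$ with an exact pair is a first order statement about the field. It
  holds over $\CC$, and hence over $\overline{\FF}_p$ for all but finitely many
  primes $p$. For such a prime, $P_{\overline{\FF}_p}$ is AB by
  Theorem~\pgref{thm:ab} and \pgref{ab}(a). By faithful flatness $P_k$ is then AB
  for every subfield $k$ of $\overline{\FF}_p$. Thus \eqref{eq:A} holds for all
  Tor-independent modules over $P_k$ when $k$ is a finite field of large
  characteristic.
\end{exa}

\end{document}
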